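\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{problem}[thm]{Problem}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Domination by the Calder\'{o}n operator]
{Non-commutative domination by the Calder\'{o}n operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Sukochev, Tulenov and Zanin which
dominates self-adjoint contractions on non-commutative $\cL_2$-spaces by the
Calder\'{o}n operator. Its two parts are proved independently of each other,
with explicit constants, and without any interpolation or extrapolation theorem.
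\end{abstract}

\maketitle

\section{Introduction}

The Calder\'{o}n operator acts on functions on $(0,\infty)$ by
\begin{equation}\label{S}
(Sx)(t)=\frac1t\int_0^tx(s)\,ds+\int_t^\infty x(s)\frac{ds}{s}
=\int_0^\infty\frac{x(s)}{\max\{s,t\}}\,ds.
\end{equation}
It governs the size of the Hilbert transform $\mathcal{H}$. Writing $\mu$ for the
decreasing rearrangement, one has $\mu(\mathcal{H}x)\leq cS\mu(x)$
\cite[Theorem III.4.8]{BSh}. The integrated form of this inequality is due to
O'Neil and Weiss \cite{OW}. The idea of deriving such estimates from weak type
conditions on an operator and on its adjoint goes back to Calder\'{o}n
\cite[Appendix]{Cal}; see also the discussion in \cite{AM}.

The main theorem of Sukochev, Tulenov and Zanin \cite[Theorem 14]{STZ} is a
version of these results for a self-adjoint contraction $\cT$ on $\cL_2(\cM)$,
where $\cM$ is a semifinite von Neumann algebra. Part (i) says that if
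$\|\cT\|_{\cL_p\to\cL_p}=O(\frac1{p-1})$ for $1<p\leq2$, then $\mu(\cT(A))$ is
submajorized by a multiple of $S\mu(A)$. Part (ii) says that if $\cT$ is of weak
type $(1,1)$, then the domination is pointwise. This is the upper bound behind
the results of \cite{STZ} on optimal ranges and on operator Lipschitz functions,
and its technique has recently been used again in \cite{STZ2}.

We know of three approaches to the theorem. In \cite{STZ}, part (i) rests on a
description of the Marcinkiewicz space $M_{1,\infty}$ through $\ell_p$-norms
\cite[Theorem 4.5]{CRSS}. This is followed by K\"{o}the duality for sums and
intersections, separate estimates for small and large projections, and a
rescaling of the trace. Part (ii) needs all of this and more: an interpolation
theorem supplies the growth rate $\frac1{p-1}$, after which part (i) is applied to
a truncation of $A$. Astashkin and Milman \cite[Section 11]{AM} deduce part (i)
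from the abstract extrapolation theorem of Jawerth and Milman \cite{JM}, and point
out that their method also has weak type versions. Jiao, Sukochev, Wu and Zanin
\cite[Theorem 4.2]{JSWZ} extend part (i) to operators which need not be
self-adjoint. They use duality, rescaling, and a characterization of a
Marcinkiewicz norm by moments \cite[Proposition 3.1]{JSWZ}, obtained from a theorem
of Lykov and from properties of the exponential Orlicz space.

\begin{problem}\label{problem}
Derive each of the two estimates directly from its own hypothesis, using only
the basic properties of singular value functions.
\end{problem}

Our proof of Theorem \ref{main} solves Problem \ref{problem}. We write
$\int_0^t\mu(s,\cT(A))\,ds=\langle A,\cT(B)\rangle$ for a single operator $B$ with
$\|B\|_p\leq t^{1/p}$, and estimate $\cT(B)$. In part (i) this takes H\"{o}lder's
inequality with one well chosen exponent. The larger saving is in part (ii).
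There the weak type inequality reads $\mu(s,\cT(B))\leq Kt/s$, and for $s>t$ this is
already $Kt$ times the kernel in \eqref{S}. For $s<t$ the $\cL_2$-bound is enough,
once $A$ has been cut at the height $\mu(t,A)$. Hence neither the
$\cL_p$-estimates for $1<p<2$ nor part (i) is needed.

The individual devices are not new. Passing to the adjoint is used in
\cite{Cal,STZ,JSWZ}. The logarithmic choice of exponent is the classical one
associated with Yano's theorem \cite{Yano}, and our estimate \eqref{TB} amounts to
the easy half of \cite[Proposition 3.1]{JSWZ}, written at an arbitrary scale.
Cutting at the height $\mu(t,A)$ is standard, and is also done in \cite{STZ}. Our
contribution is to arrange these steps so that nothing else is required.

Section \ref{prelim} lists the facts that we use. The theorem is stated in
Section \ref{statement} and proved in Section \ref{upper}. Section \ref{lower},
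which the proof does not depend on, shows that our constant in part (i) is the
best possible.

\section{Preliminaries}\label{prelim}

\subsection{Singular value functions}

Throughout, $\cM$ is a von Neumann algebra with a faithful normal semifinite trace
$\tau$; it may have atoms. The space $\cL_0(\cM)$ of $\tau$-measurable operators is
a complete Hausdorff topological vector space under convergence in measure
\cite{Nel}. The singular value function of $A\in\cL_0(\cM)$ is
$$\mu(t,A)=\inf\{\lambda\geq0:\ \tau(E_{|A|}(\lambda,\infty))\leq t\},\quad t>0,$$
where $E_{|A|}$ is the spectral measure of $|A|$. The infimum is attained. The words
``increasing'' and ``decreasing'' are meant in the wide sense.

Let $A=U|A|$ be the polar decomposition, and let $f$ be a continuous increasing
function on $[0,\infty)$ with $f(0)=0$. By \cite[Lemma 2.5]{FK},
\begin{gather}
\mu(Uf(|A|))=\mu(f(|A|))=f(\mu(A)),\label{calculus}\\
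\mu(s+t,A+B)\leq\mu(s,A)+\mu(t,B).\label{triangle}
\end{gather}
By \cite[Lemmas 3.1 and 3.4]{FK}, $A_n\to A$ in measure exactly when
$\mu(t,A-A_n)\to0$ for all $t>0$, and in that case
\begin{equation}\label{lsc}
\mu(t,A)\leq\liminf_{n\to\infty}\mu(t,A_n),\quad t>0.
\end{equation}

For non-negative decreasing functions on $(0,\infty)$, the notation $x\prec\prec y$
means that $\int_0^tx\leq\int_0^ty$ for all $t>0$. Hardy's lemma
\cite[Proposition II.3.6]{BSh} states that then $\int_0^\infty xz\leq\int_0^\infty yz$
for every non-negative decreasing $z$.

\subsection{$\cL_p$ and weak $\cL_1$ spaces}

The spaces $\cL_p(\cM)$, $1\leq p<\infty$, and $\cL_{1,\infty}(\cM)$ are defined by
the finiteness of
$$\|A\|_p=\tau(|A|^p)^{1/p}=\|\mu(A)\|_{L_p(0,\infty)},\qquad
\|A\|_{1,\infty}=\sup_{t>0}t\mu(t,A),$$
respectively. The inner product $\langle A,B\rangle=\tau(B^*A)$ of $\cL_2(\cM)$
satisfies \cite[Theorem 4.2]{FK}
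\begin{equation}\label{HL}
|\langle A,B\rangle|\leq\int_0^\infty\mu(s,A)\mu(s,B)\,ds.
\end{equation}
In particular, $|\langle A,B\rangle|\leq\|A\|_p\|B\|_q$ when $\frac1p+\frac1q=1$.

\subsection{Calder\'{o}n operator and Lorentz spaces}

The kernel in \eqref{S} is symmetric and decreasing in each variable. So, for
$x,y\geq0$, the function $Sx$ is decreasing and
$\int_0^\infty x\,Sy=\int_0^\infty y\,Sx$. The function $S\chi_{(0,t)}$ takes the value
$1+\log(t/u)$ at $u\leq t$ and the value $t/u$ at $u\geq t$. Therefore
\begin{equation}\label{Schi}
\int_0^s(S\chi_{(0,t)})(u)\,du=\min\{s,t\}\Big(2+\Big|\log\frac st\Big|\Big),
\quad s,t>0.
\end{equation}
Denote this quantity for $t=1$ by $\psi(s)$. The Lorentz spaces
$\Lambda_{\log}(\cM)$ and $\Lambda_\psi(\cM)$ are given by the norms
$$\|A\|_{\Lambda_{\log}}=\int_0^\infty\frac{\mu(s,A)}{1+s}\,ds,\qquad
\|A\|_{\Lambda_\psi}=\int_0^\infty\mu(s,A)\psi'(s)\,ds=\int_0^1(S\mu(A))(s)\,ds.$$
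We have $\cL_1(\cM)\subset\Lambda_{\log}(\cM)$ and, by H\"{o}lder's inequality,
$\cL_p(\cM)\subset\Lambda_\psi(\cM)\subset\Lambda_{\log}(\cM)$ for $1<p<\infty$.
Since $1+s\leq(1+\frac1t)\max\{s,t\}$ and $S\mu(A)$ is decreasing,
\begin{equation}\label{norms}
(S\mu(A))(t)\leq\Big(1+\frac1t\Big)\|A\|_{\Lambda_{\log}},\qquad
\frac1t\int_0^tS\mu(A)\leq\Big(1+\frac1t\Big)\|A\|_{\Lambda_\psi}.
\end{equation}

\section{Statement of the main result}\label{statement}

The operator $\cT$ is given only on $\cL_2(\cM)$, so we first fix the meaning of
$\cT(A)$ for other $A$.

\begin{convention}\label{convention}
In part {\rm (ii)} below, $\cT$ denotes the unique continuous extension
$\Lambda_{\log}(\cM)\to\cL_0(\cM)$. In part {\rm (i)}, it denotes the unique
continuous extension $\Lambda_\psi(\cM)\to\cL_0(\cM)$, continued to the rest of
$\Lambda_{\log}(\cM)$ in an arbitrary way. The existence of the two continuous
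extensions is part of the assertion.
\end{convention}

The proof of part (i) in \cite{STZ} likewise constructs $\cT(A)$ for
$A\in\Lambda_\psi(\cM)$. Remark \ref{domain} shows that in part (i) there may be no
continuous extension to $\Lambda_{\log}(\cM)$. The following is
\cite[Theorem 14]{STZ} with explicit constants.

\begin{thm}\label{main}
Let $\cT$ be a self-adjoint contraction on $\cL_2(\cM)$ and let $K\geq1$.
\begin{enumerate}[{\rm (i)}]
\item If $\|\cT(X)\|_p\leq\frac{K}{p-1}\|X\|_p$ for all $1<p\leq2$ and
$X\in(\cL_p\cap\cL_2)(\cM)$, then
$$\mu(\cT(A))\prec\prec eK\,S\mu(A),\quad A\in\Lambda_{\log}(\cM).$$
\item If $\|\cT(X)\|_{1,\infty}\leq K\|X\|_1$ for all $X\in(\cL_1\cap\cL_2)(\cM)$, then
$$\mu(\cT(A))\leq2K\,S\mu(A),\quad A\in\Lambda_{\log}(\cM).$$
\end{enumerate}
\end{thm}

\begin{rmk}
Self-adjointness serves only to move $\cT$ across an inner product. The same proof,
with the same constants, applies to any contraction between the $\cL_2$-spaces of
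two semifinite algebras, provided that the hypothesis holds for both $\cT$ and
$\cT^*$.
\end{rmk}

\section{Upper estimates for the operator $\cT$}\label{upper}

We begin with two routine lemmas. The first is the well known variational formula
of Ky Fan type; we prove it to make clear that atoms cause no difficulty.

\begin{lem}\label{test}
For every $X\in\cL_2(\cM)$ and $t>0$ there is $B\in\cM$ such that
$$\|B\|_p\leq t^{1/p}\quad(1\leq p<\infty),\qquad
\int_0^t\mu(s,X)\,ds=\langle X,B\rangle.$$
\end{lem}

\begin{proof}
Let $X=U|X|$, $\lambda=\mu(t,X)$ and $P=E_{|X|}(\lambda,\infty)$, so that
$\tau(P)\leq t$. If $\lambda=0$, put $Q=P$. If $\lambda>0$, then
$t<\tau(E_{|X|}(r,\infty))<\infty$ for $0<r<\lambda$, so $P'=E_{|X|}[\lambda,\infty)$
satisfies $t\leq\tau(P')<\infty$. In this case let $Q$ be a convex combination of $P$
and $P'$ with $\tau(Q)=t$. Put $B=UQ$. Then $\|B\|_p^p\leq\tau(Q^p)\leq t$. Also
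$Q|X|=(|X|-\lambda)_++\lambda Q$, and \eqref{calculus} gives
\[
\langle X,B\rangle=\tau(Q|X|)=\int_0^t(\mu(s,X)-\lambda)\,ds+\lambda t.\qedhere
\]
\end{proof}

\begin{lem}\label{reduction}
In each part of Theorem \ref{main}, it suffices to prove the estimate for
$A\in\cL_2(\cM)$.
\end{lem}

\begin{proof}
Let $\Lambda=\Lambda_\psi(\cM)$ in part (i) and $\Lambda=\Lambda_{\log}(\cM)$ in part
(ii). For $A=U|A|\in\Lambda$, put $A_n=Uf_n(|A|)$, where
$f_n(r)=\min\{(r-\frac1n)_+,n\}$. Both $f_n(r)$ and $r-f_n(r)$ are increasing, so
\eqref{calculus} shows that $\mu(A_n)=f_n(\mu(A))\leq\mu(A)$ and
$\mu(A-A_n)=\mu(A)-\mu(A_n)\downarrow0$. As $\mu(A)$ vanishes at infinity,
$A_n\in\cL_2(\cM)$. By dominated convergence, $A_n\to A$ in $\Lambda$, and also in
every $\cL_p(\cM)$, $1\leq p<\infty$, which contains $A$.

The estimate on $\cL_2(\cM)$ and \eqref{norms} give
$$\mu(t,\cT(X))\leq eK\Big(1+\frac1t\Big)\|X\|_\Lambda,\quad X\in\cL_2(\cM),\ t>0.$$
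Hence $\cT$ has a unique continuous linear extension $\Lambda\to\cL_0(\cM)$. It is
given by $\cT(A)=\lim_n\cT(A_n)$, and so it agrees with the bounded extension to
$\cL_p(\cM)$ or $\cL_1(\cM)$ provided by the hypothesis. Since
$S\mu(A_n)\leq S\mu(A)$, the estimate passes from $A_n$ to $A$ by \eqref{lsc} and, in
part (i), Fatou's lemma.

Finally, let $A\in\Lambda_{\log}(\cM)\setminus\Lambda_\psi(\cM)$. Then $S\mu(A)$ is
finite, decreasing and not integrable on $(0,1)$. Thus $\int_0^tS\mu(A)=\infty$ for
all $t>0$, and the estimate in part (i) holds whatever $\cT(A)$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
Fix $A\in\cL_2(\cM)$ and $t>0$, and take $B$ from Lemma \ref{test} for the pair
$(\cT(A),t)$. Given $s>0$, take $D$ from the same lemma for the pair $(\cT(B),s)$. Then
$$\int_0^s\mu(u,\cT(B))\,du=\langle\cT(B),D\rangle=\langle B,\cT(D)\rangle.$$
Put $q=2+|\log(s/t)|$ and let $p\in(1,2]$ be the conjugate exponent, so that
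$\frac1{p-1}\leq q$. By H\"{o}lder's inequality and the hypothesis, the first inner
product is at most $Kq\,t^{1/p}s^{1/q}$ and the second is at most
$Kq\,s^{1/p}t^{1/q}$. Using the first bound if $t\leq s$ and the second otherwise, we get
\begin{equation}\label{TB}
\int_0^s\mu(u,\cT(B))\,du\leq Kq\min\{s,t\}\,e^{|\log(s/t)|/q}\leq eKq\min\{s,t\}.
\end{equation}
By \eqref{Schi}, this says that $\mu(\cT(B))\prec\prec eK\,S\chi_{(0,t)}$. Now
\eqref{HL}, Hardy's lemma and the symmetry of $S$ yield
\begin{align*}
\int_0^t\mu(\cT(A))=\langle A,\cT(B)\rangle
&\leq\int_0^\infty\mu(A)\,\mu(\cT(B))\\
&\leq eK\int_0^\infty\mu(A)\,S\chi_{(0,t)}=eK\int_0^tS\mu(A).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
Fix $A=U|A|\in\cL_2(\cM)$ and $t>0$, and put $a=\mu(t,A)$. Write $A=A_1+A_2$, where
$A_1=U(|A|-a)_+$ and $A_2=U\min\{|A|,a\}$. By \eqref{calculus},
$\mu(A_1)=(\mu(A)-a)_+$ and $\mu(A_2)=\min\{\mu(A),a\}$. Thus
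$A_1\in(\cL_1\cap\cL_2)(\cM)$ and
\begin{equation}\label{head}
\frac t2\,\mu\Big(\frac t2,\cT(A_1)\Big)\leq K\|A_1\|_1=K\int_0^t\mu(s,A)\,ds-Kta.
\end{equation}
Take $B$ from Lemma \ref{test} for the pair $(\cT(A_2),t)$. Since $\cT$ is a
contraction on $\cL_2(\cM)$ and is of weak type $(1,1)$,
$$\int_0^t\mu(s,\cT(B))\,ds\leq t^{1/2}\|B\|_2\leq t,\qquad
\mu(s,\cT(B))\leq\frac{K\|B\|_1}{s}\leq\frac{Kt}{s}.$$
Hence, by \eqref{HL},
\begin{equation}\label{tail}
\begin{split}
\frac t2\,\mu\Big(\frac t2,\cT(A_2)\Big)
&\leq\int_0^t\mu(s,\cT(A_2))\,ds=\langle A_2,\cT(B)\rangle\\
&\leq a\int_0^t\mu(s,\cT(B))\,ds+\int_t^\infty\mu(s,A)\mu(s,\cT(B))\,ds\\
&\leq ta+Kt\int_t^\infty\mu(s,A)\frac{ds}{s}.
\end{split}
\end{equation}
Add \eqref{head} and \eqref{tail}. By \eqref{triangle} and since $K\geq1$, we obtain
$\frac t2\,\mu(t,\cT(A))\leq Kt\,(S\mu(A))(t)$, as required.
\end{proof}

\section{Lower estimate for the constant}\label{lower}

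In this section $\cM=L_\infty(0,\infty)$ with the Lebesgue integral, $1<p\leq2$, and
$q$ is the exponent conjugate to $p$.

\begin{proposition}
The factor $e$ in Theorem \ref{main} {\rm (i)} cannot be replaced by a smaller
absolute constant.
\end{proposition}

\begin{proof}
For $n\geq1$, put $r=e^{n+2}$, $f=\chi_{(0,1)}$ and $g=\chi_{(1,1+r)}$. Consider the
self-adjoint operator
$$\cT(x)=\frac{en}{r}\big(\langle x,f\rangle g+\langle x,g\rangle f\big).$$
Since $f$ and $g$ have disjoint supports, H\"{o}lder's inequality gives
$$\|\langle x,f\rangle g+\langle x,g\rangle f\|_p^p
\leq r\|xf\|_p^p+r^{p-1}\|xg\|_p^p\leq r\|x\|_p^p.$$
We have $ey\leq e^y$ for all $y$, and $e^{-2y}\leq1-y$ for $0\leq y\leq\frac12$.
Consequently,
$$\|\cT\|_{L_p\to L_p}\leq en\,e^{-(n+2)/q}\leq qe^{-2/q}\leq q-1=\frac1{p-1}.$$
So $\cT$ is a contraction on $L_2$ and satisfies the hypothesis of part (i) with $K=1$.
On the other hand, $\int_0^r\mu(\cT(f))=en$, while $\int_0^rS\mu(f)=n+4$ by
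\eqref{Schi}. It remains to let $n\to\infty$.
\end{proof}

\begin{rmk}\label{domain}
Let $h(s)=\log(1/s)\chi_{(0,1)}(s)$, so that $\|h\|_r=\Gamma(r+1)^{1/r}\leq r$ for
$r\geq1$. The orthogonal projection $\cT(x)=\frac12\langle x,h\rangle h$ satisfies
$\|\cT\|_{L_p\to L_p}\leq\frac12pq\leq\frac2{p-1}$. The functions
$x_n=\frac{n}{1+\log n}\chi_{(0,1/n)}$ tend to $0$ in $\Lambda_{\log}(0,\infty)$, but
$\cT(x_n)=\frac12h$ for all $n$. Thus the hypothesis of part {\rm (i)} yields neither a
continuous extension to $\Lambda_{\log}$ nor the pointwise estimate of part {\rm (ii)}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} S. Astashkin, M. Milman,
\emph{Extrapolation: stories and problems}, arXiv:2004.03655.

\bibitem{BSh} C. Bennett, R. Sharpley,
\emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{Cal} A. P. Calder\'{o}n,
\emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz},
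Studia Math. \textbf{26} (1966), 273--299.

\bibitem{CRSS} A. Carey, A. Rennie, A. Sedaev, F. Sukochev,
\emph{The Dixmier trace and asymptotics of zeta functions},
J. Funct. Anal. \textbf{249} (2007), 253--283.

\bibitem{FK} T. Fack, H. Kosaki,
\emph{Generalized $s$-numbers of $\tau$-measurable operators},
Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{JM} B. Jawerth, M. Milman,
\emph{Extrapolation theory with applications},
Mem. Amer. Math. Soc. \textbf{89} (1991), no. 440.

\bibitem{JSWZ} Y. Jiao, F. Sukochev, L. Wu, D. Zanin,
\emph{Distributional inequalities for noncommutative martingales}, arXiv:2103.08847.

\bibitem{Nel} E. Nelson,
\emph{Notes on non-commutative integration},
J. Funct. Anal. \textbf{15} (1974), 103--116.

\bibitem{OW} R. O'Neil, G. Weiss,
\emph{The Hilbert transform and rearrangement of functions},
Studia Math. \textbf{23} (1963), 189--198.

\bibitem{STZ} F. Sukochev, K. Tulenov, D. Zanin,
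\emph{The optimal range of the Calder\`{o}n operator and its applications},
J. Funct. Anal. \textbf{277} (2019), 3513--3559; arXiv:1908.09548.

\bibitem{STZ2} F. Sukochev, K. Tulenov, D. Zanin,
\emph{Optimal distributional estimates of the multiple Hilbert transform},
arXiv:2606.02910.

\bibitem{Yano} S. Yano,
\emph{Notes on Fourier analysis (XXIX): An extrapolation theorem},
J. Math. Soc. Japan \textbf{3} (1951), 296--305.

\end{thebibliography}

\end{document}
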